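\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\mA}{\mathbf A}
\newcommand{\va}{\mathbf a}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vx}{\mathbf x}
\newcommand{\vy}{\mathbf y}
\newcommand{\sS}{\mathcal S}
\newcommand{\sC}{\mathcal C}
\newcommand{\sW}{\mathcal W}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof That Periodic Embeddings Preserve Signal Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A random projection, followed by a uniform dither and a periodic function, encodes the distances between signals. Boufounos, Rane and Mansour expressed the resulting distance map through the Fourier coefficients of the periodic function and bounded the error on finite sets. Their argument for infinite sets is known to contain an error. Schellekens and Jacques replaced it by a covering argument under a mean smoothness condition.

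We give a short proof of the embedding theorem, with its original constants, and of an extension to infinite sets. The distance map comes from one application of Parseval's identity to an increment of the periodic function. The extension applies Hoeffding's inequality to the extreme values of each term over pairs of cells. It uses no continuity and has the same probability bound as the finite theorem, with cells in place of points. We also show that the original extension theorem is false in its stated generality, and we recover its bound for binary universal embeddings with ambiguity at most $1/12$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Many inference algorithms see their data only through pairwise distances, and often only the small distances matter. A code intended for such an algorithm can spend its bits on those distances and discard the rest of the signal.

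Boufounos, Rane and Mansour~\cite{BRM} proposed codes of the form $\vy=h(\mA\vx+\vw)$, where $\mA$ is a random matrix with $M$ rows, $\vw$ is a dither, and $h$ is a periodic function chosen by the designer. Their main theorem~\cite[Thm.~4.1]{BRM} says that, with high probability, $\frac1M\|\vy-\vy'\|_2^2$ is close to an explicit function of the signal distance for all pairs in a finite set. A companion result~\cite[Thm.~3.2]{BRM} is used there to carry this guarantee to infinite sets when $h$ has jumps. Here we prove the main theorem at full strength, and a corrected extension, by two short arguments.

\subsection{Motivation}
Existing proofs split the quantity of interest and then control the pieces. To find its mean, they pass from the squared difference to correlations. To treat an infinite set, they separate the error on a net from the errors made in moving to the net. Both splittings can be avoided.

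For the mean, we keep the increment $h(t+l)-h(t)$ whole. Its Fourier coefficients are those of $h$ multiplied by $e^{2\pi\ii kl}-1$, so its energy is a series of nonnegative terms. Averaging this series over the projected distance $l$ gives the distance map.

For infinite sets, we replace each squared difference by its supremum and its infimum over a pair of cells. These are still bounded and independent across measurements, however irregular $h$ may be. The concentration bound for a pair of points therefore applies unchanged to a pair of cells.

\subsection{Contributions}
The results, and the steps they save, are as follows.
\begin{itemize}
\item We prove the main theorem of~\cite{BRM} with the same distance map and the same probability (Thm.~\ref{thm:main}). The proof uses no autocorrelations, Dirac combs or Fourier transforms on the line, and the projections need not have a density.
\item We extend it to infinite sets with a single union bound (Thms.~\ref{thm:cells} and~\ref{thm:infinite}). The proof does not select net points, count the pieces cut out by discontinuities, bound the local fluctuations by a second concentration argument, or show that the distance map is Lipschitz. It covers all Riemann integrable $h$ and requires no moments of the projections.
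\item We give a counterexample to~\cite[Thm.~3.2]{BRM}, which therefore cannot be proved as stated, and we prove two corrected forms (Sec.~\ref{sec:tpart}).
\end{itemize}

\subsection{Related Work}
Periodic embeddings include random Fourier features~\cite{RR} and universal quantized embeddings~\cite{B12,BR}. The proof of the general theorem in~\cite{BRM} writes the conditional mean in terms of the autocorrelation of $h$, integrates against the density of the projection, and passes to the power spectrum. It ends with Hoeffding's inequality and a union bound. We keep that last step.

The closest later work is by Schellekens and Jacques~\cite{SJ}, who study the broader problem of inner products between features built from two different periodic functions. They compute the mean from a double Fourier series. They also found that the proof of~\cite[Thm.~3.2]{BRM} is wrong, and introduced mean Lipschitz smoothness to replace it. Their covering argument treats separately the error on the net, the fluctuation of the features within balls, and the variation of the mean. The idea of measuring the regularity of $h$ by its local oscillation, averaged over the dither, is taken from their paper.

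Our tools are classical. Parseval's identity for an increment is the first step in the proof of Bernstein's theorem on absolutely convergent Fourier series~\cite[Ch.~VI]{Zyg}. Enclosing a family of random variables between finitely many upper and lower envelopes is the bracketing method of Blum and DeHardt~\cite{Blum,DeH}. For sign measurements, Jacques, Laska, Boufounos and Baraniuk~\cite{JLBB} handle pairs of balls in this manner, and the softened distances of~\cite{PV,Jac} play a related role. The modulus $\tau$ of Sec.~\ref{sec:infinite} and its bound by the total variation come from approximation theory~\cite{SP}. What we add is the observation that these tools suffice, with no loss in the constants of the finite theorem.

\subsection{Notation}
Vectors and matrices are boldface, scalar functions act on vectors entrywise, and logarithms are natural. Sums over $k$ run over $\mathbb Z$. The oscillation of a real function on a set is $\osc(f;\sC)=\sup_{\sC}f-\inf_{\sC}f$. A \emph{cell} is a nonempty, bounded, deterministic Borel subset of $\R^N$. Functions are jointly measurable in the signal and the randomness, and probability spaces are complete. Suprema over cells are then random variables~\cite[Prop.~8.4.4]{Cohn}. Results of~\cite{BRM,SJ} are numbered as in their arXiv versions.

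\subsection{Outline}
Section~\ref{sec:bg} fixes the model and states the two standard results that we use. Section~\ref{sec:prob} gives a uniform bound for general random maps. Section~\ref{sec:design} contains the main theorem, its extension, and the comparison with~\cite[Thm.~3.2]{BRM}. Examples follow in Sec.~\ref{sec:examples} and closing remarks in Sec.~\ref{sec:discussion}. The two principal proofs are in Appendices~\ref{app:cells} and~\ref{app:main}, and either can be read without the other. The remaining appendices serve only the comparison.

\section{Definitions and Background}
\label{sec:bg}

\subsection{Randomized Periodic Embeddings}
Let $\sS\subset\R^N$ carry a metric $d_\sS$. In the terminology of~\cite{BRM}, a map $f:\sS\to\sW$ is a $(g,\delta,\epsilon)$ \emph{embedding} if every pair $\vx,\vx'\in\sS$, at distance $d=d_\sS(\vx,\vx')$, satisfies
\begin{equation}
(1-\delta)g(d)-\epsilon\le d_\sW(f(\vx),f(\vx'))\le(1+\delta)g(d)+\epsilon .
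\label{eq:embedding}
\end{equation}
The function $g$ is the \emph{distance map}, and $\epsilon$ is the additive \emph{ambiguity}.

Let $h:\R\to\R$ be a bounded, nonconstant Borel function of period $1$, and put
\[
\bar h=\sup h-\inf h,\qquad H_k=\int_0^1h(t)e^{-2\pi\ii kt}\,dt .
\]
The rows $\va_1,\dots,\va_M$ of $\mA$ are independent copies of a random vector $\va\in\R^N$. The entries of $\vw$ are i.i.d.\ uniform on $[0,1)$ and independent of $\mA$. For signals $\vx,\vx'$ we write
\[
\vy=h(\mA\vx+\vw),\qquad \vy'=h(\mA\vx'+\vw),\qquad l=\langle\va,\vx-\vx'\rangle .
\]
As in~\cite{BRM}, the law of $l$ is assumed to depend on the pair only through $d$. Its characteristic function is $\phi_l(\xi|d)=\E e^{\ii\xi l}$. Centered i.i.d.\ Gaussian entries have this property for the $\ell_2$ distance, and centered i.i.d.\ Cauchy entries have it for the $\ell_1$ distance.

\subsection{Parseval's Identity and Hoeffding's Inequality}
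Parseval's identity~\cite{Zyg} states that a square integrable function $u$ on $[0,1)$, with Fourier coefficients $\hat u_k$, satisfies $\int_0^1|u|^2=\sum_k|\hat u_k|^2$.

Hoeffding's inequality~\cite{Hoef} states that, if $X_1,\dots,X_M$ are i.i.d.\ with values in $[0,b]$ and $\epsilon>0$, then each of the two events
\[
\pm\Bigl(\frac1M\sum_mX_m-\E X_1\Bigr)>\epsilon
\]
has probability at most $e^{-2M\epsilon^2/b^2}$.

\section{Probabilistic Embedding of Infinite Sets}
\label{sec:prob}
The passage from points to cells does not depend on periodicity, so we state it for general maps. Let $f_1,\dots,f_M$ be i.i.d.\ random functions with values in $[0,1]$. For $q\ge1$ put
\[
D_q(\vx,\vx')=\frac1M\sum_{m=1}^M|f_m(\vx)-f_m(\vx')|^q .
\]
For a binary map, every $D_q$ equals the normalized Hamming distance. The following is proved in Appendix~\ref{app:cells}.

\begin{theorem}
\label{thm:cells}
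Suppose that cells $\sC_1,\dots,\sC_Q$ cover $\sS$ and that $\E\osc(f_1;\sC_i)\le\eta$ for every $i$. Then, for any $\epsilon>0$, with probability at least $1-Q^2e^{-2M\epsilon^2}$,
\[
|D_q(\vx,\vx')-\E D_q(\vx,\vx')|\le\epsilon+2q\eta\qquad\text{for all }\vx,\vx'\in\sS .
\]
\end{theorem}

The regularity of the map enters only through the expectation $\eta$, which concerns one measurement on one cell. A discontinuity costs at most the probability that it meets the cell. The way in which the $M$ measurements jointly subdivide the cell plays no role.

\section{Periodic Embeddings and Their Performance}
\label{sec:design}

\subsection{The Embedding Theorem}
We now return to the model of Sec.~\ref{sec:bg}. The next statement is~\cite[Thm.~4.1]{BRM}.

\begin{theorem}
\label{thm:main}
Let $\sS$ consist of $Q$ points, let $\epsilon>0$, and define
\begin{equation}
g(d)=2\sum_k|H_k|^2\bigl(1-\phi_l(2\pi k|d)\bigr).
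\label{eq:g}
\end{equation}
With probability greater than $1-e^{2\log Q-2M\epsilon^2/\bar h^4}$, all pairs $\vx,\vx'\in\sS$ satisfy
\begin{equation}
g(d)-\epsilon\le\frac1M\|\vy-\vy'\|_2^2\le g(d)+\epsilon .
\label{eq:main}
\end{equation}
\end{theorem}

The proof, in Appendix~\ref{app:main}, shows in particular that $g(d)$ is the mean of $\frac1M\|\vy-\vy'\|_2^2$.

\subsection{Extension to Infinite Sets}
\label{sec:infinite}
To use Thm.~\ref{thm:cells} we need the mean oscillation of $y_1=h(\langle\va_1,\cdot\rangle+w_1)$ on a cell $\sC$. Define the projected width of $\sC$ and the averaged modulus of $h$ by
\[
W(\sC)=\sup_{\vx,\vx'\in\sC}\langle\va_1,\vx-\vx'\rangle,\qquad
\tau(s)=\int_0^1\osc(h;[t,t+s])\,dt .
\]
Given $\va_1$, the cell projects into an interval $[u,u+W(\sC)]$, and $u+w_1$ is uniform modulo $1$. Hence
\begin{equation}
\E\osc(y_1;\sC)\le\E\,\tau(W(\sC)).
\label{eq:osc}
\end{equation}
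Apply Thm.~\ref{thm:cells} to $f_m=(y_m-\inf h)/\bar h$, with $q=2$ and with $\epsilon/\bar h^2$ in place of $\epsilon$. Multiplying the conclusion by $\bar h^2$ gives the extension.

\begin{theorem}
\label{thm:infinite}
Let cells $\sC_1,\dots,\sC_Q$ cover $\sS$, and let $\epsilon>0$. With probability at least $1-e^{2\log Q-2M\epsilon^2/\bar h^4}$, all pairs $\vx,\vx'\in\sS$ satisfy
\begin{equation}
\Bigl|\frac1M\|\vy-\vy'\|_2^2-g(d)\Bigr|\le\epsilon+4\bar h\max_i\E\,\tau(W(\sC_i)).
\label{eq:infinite}
\end{equation}
\end{theorem}

The last term vanishes when the cells are points, and it is easy to bound for quantizers. Suppose that $h$ has finite total variation $V$ on $[0,1]$, and let $F(t)$ be its variation on $[0,t]$. Then $F(t+1)-F(t)=V$, so
\begin{equation}
\tau(s)\le\int_0^1\bigl(F(t+s)-F(t)\bigr)\,dt=\int_0^s\bigl(F(t+1)-F(t)\bigr)\,dt=Vs .
\label{eq:bv}
\end{equation}
The mean Lipschitz condition of~\cite{SJ}, rescaled to period $1$, reads $\int_0^1\sup_{|u|\le s}|h(t+u)-h(t)|\,dt\le Ls$. It gives $\tau(s)\le Ls$, because the oscillation on an interval is at most twice the largest deviation from the value at its midpoint.

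More generally, suppose that $h$ is continuous almost everywhere, that is, Riemann integrable. Dominated convergence gives $\tau(s)\to0$ as $s\to0$, and then $\E\,\tau(r\|\va\|_2)\to0$ as $r\to0$. Taking cells of small Euclidean diameter $r$ and then $M$ large, we can embed every bounded set with any prescribed ambiguity, with no moment assumption on $\va$.

The supremum defining $W$ must stay inside the expectation. To see this, let $h$ be the square wave with values $0$ and $1$, let $\mA$ be standard Gaussian, and let $\sS$ be a Euclidean ball of any fixed radius about $\mathbf 0$. For fixed $M$ and $N\to\infty$ we have $\mA\mA^{T}/N\to\mathbf I$ in probability. The shortest solution of $\mA\vx=(\frac12,\dots,\frac12)$ thus has norm tending to $0$, yet its code differs from that of $\mathbf 0$ in every bit. So the covering number at one radius and $\sup_{\|\vv\|_2=1}\E|\langle\va,\vv\rangle|$ do not control the error. In particular, condition~(4) of~\cite{SJ}, which bounds this supremum, must be strengthened, for example to the bound on $\E\|\va\|_2$ also discussed there.

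\subsection{Comparison with the $T$-part Lipschitz Bound}
\label{sec:tpart}
A function is \emph{exactly $T$-part Lipschitz} on a set if $T$ is the least number of parts into which the set can be divided so that the function is $K_f$-Lipschitz on each part. The hypotheses of~\cite[Thm.~3.2]{BRM} are the following.
\begin{enumerate}
\item[(a)] The set $\sS$ is covered by $Q$ balls of radius $r/2$ centered in $\sS$.
\item[(b)] The coordinates of $f$ are independent. On each ball, each is exactly $T$-part Lipschitz with probability at most $P_T$.
\item[(c)] The map $g$ is $K_g$-Lipschitz, and~\eqref{eq:embedding} fails on any fixed pair with probability below $ce^{-M\rho}$, for some rate $\rho=\rho(\delta,\epsilon)$.
\end{enumerate}
With $\alpha=2r((1+\delta)K_g+K_f)<1$ and free parameters $c_0>0$ and $T_{\max}$, the assertion is that $f$ is a $(g,\delta,\epsilon+\alpha)$ embedding except with probability
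\begin{equation}
cQ^2e^{c_1M-M\rho}+T_{\max}e^{-2c_0^2M}+P_F,
\label{eq:claim}
\end{equation}
where $c_1=(1+c_0)\sum_{T=2}^{T_{\max}}P_T\log T$ and $P_F=\sum_{T>T_{\max}}P_T$.

The argument in~\cite{BRM} applies (c) to representatives of the parts, although these points depend on $f$. Appendix~\ref{app:counter} shows that the statement itself fails.

\begin{proposition}
\label{prop:counter}
Let $\epsilon,\alpha>0$ with $\epsilon+\alpha<1$, and let $d_\sW=D_1$. There are a binary periodic $h$ and a linear increasing $g$ such that, on $\sS=[0,1]$ with Gaussian projections, {\rm(a)--(c)} hold with $c=1$, $\delta=0$, $P_T=0$ for $T>2$, and any rate $\rho$. Nevertheless, for every $M$, the map is almost surely not a $(g,0,\epsilon+\alpha)$ embedding.
\end{proposition}

With $T_{\max}=2$ and $c_0=1/4$ we have $c_1<0.87$, so~\eqref{eq:claim} tends to $0$ as $M\to\infty$ whenever $\rho\ge0.87$. This contradicts the proposition. The contradiction occurs even for the Hoeffding rate $\rho=2\epsilon^2$, at $\epsilon=0.7$.

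For that rate and small $\epsilon$, however, the asserted bound follows from Thm.~\ref{thm:cells}. In the next two statements, proved in Appendix~\ref{app:repair}, $f$ is as in Sec.~\ref{sec:prob} and (a) holds. We write $p$ for an upper bound, valid for each ball, on the probability that $f_1$ is not $K_f$-Lipschitz on that ball.

\begin{corollary}
\label{cor:recover}
Let $c_1\ge p\log2$ and $0<\epsilon\le1/(12q)$. Except with probability at most $Q^2e^{c_1M-2M\epsilon^2}$,
\[
|D_q-\E D_q|\le\epsilon+2qK_fr\qquad\text{on }\sS\times\sS .
\]
For larger $\epsilon$, the same holds with $6q\epsilon^2$ added to the right side.
\end{corollary}

If $P_F=0$, we may take $p=\sum_{T\ge2}P_T$, and the $c_1$ of~\eqref{eq:claim} satisfies $c_1\ge p\log2$. Also $2K_fr\le\alpha$. Thus, when $d_\sW=D_1$, $g$ is its mean, $c=1$, $\rho=2\epsilon^2$ and $\epsilon\le1/12$, the assertion holds with only the first term of~\eqref{eq:claim}. For an arbitrary rate, the usual argument with centers works once the jumps are charged to the ambiguity.

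\begin{proposition}
\label{prop:general}
If {\rm(c)} holds for $d_\sW=D_q^{1/q}$, then $f$ is a $(g,\delta,\epsilon+\alpha+2(p+c_0)^{1/q})$ embedding except with probability at most $cQ^2e^{-M\rho}+Qe^{-2c_0^2M}$.
\end{proposition}

\section{Embedding Examples}
\label{sec:examples}

\subsection{Binary Universal Embeddings}
Here $h$ is the square wave with values $0$ and $1$, so $V=2$. The entries of $\mA$ are i.i.d.\ centered Gaussians with standard deviation $\sigma/(2\Delta)$. The mean oscillation of a binary function is the probability that it is nonconstant. On a Euclidean ball of radius $r/2$, \eqref{eq:osc} and~\eqref{eq:bv} bound this probability by
\[
2r\,\E\|\va\|_2\le p:=\frac{\sigma r\sqrt N}{\Delta}.
\]
If $Q$ such balls cover $\sS$, Thm.~\ref{thm:cells} with $q=1$ gives ambiguity $\epsilon+2p$, for any $\epsilon>0$, except with probability $Q^2e^{-2M\epsilon^2}$. This $p$ is smaller than the bound $\overline P_2$ of~\cite[App.~E]{BRM}. Corollary~\ref{cor:recover} with $K_f=0$ therefore proves the guarantee stated in that appendix for all $\epsilon\le1/12$.

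\subsection{Multibit Universal Embeddings of Sparse Signals}
The $B$-bit universal quantizer, scaled to period $1$ and range $[0,1]$, is a staircase with $\bar h=1$ and $V=2$. Let $\mA$ have i.i.d.\ $\mathcal N(0,\sigma_0^2)$ entries, and let $\sS$ be the set of $K$-sparse vectors in the Euclidean unit ball. By the standard volume bound, $\sS$ is covered by at most $(eN/K)^K(1+4/r)^K$ cells of diameter at most $r$, each lying in a coordinate subspace of dimension $K$. Each cell has $\E W\le r\sigma_0\sqrt K$. With $r=\epsilon/(8\sigma_0\sqrt K)$, Thm.~\ref{thm:infinite} gives ambiguity $2\epsilon$ with probability at least $1-e^{-M\epsilon^2}$, provided that
\[
M\ge\frac{2K}{\epsilon^2}\log\Bigl(\frac{eN}{K}\Bigl(1+\frac{32\sigma_0\sqrt K}{\epsilon}\Bigr)\Bigr).
\]

\subsection{Embeddings of $\ell_1$ Distances}
Let $\mA$ have i.i.d.\ centered Cauchy entries of scale $\gamma$, a case excluded by the moment condition of~\cite{SJ}, and let $h$ have finite variation $V$. A cell of $\ell_1$ diameter at most $r$ has $W\le r\|\va_1\|_\infty$. Each entry exceeds $s$ in magnitude with probability at most $\gamma/s$, so $\Pr(VW>s)\le\kappa/s$ with $\kappa=N\gamma Vr$. For $\kappa\le\bar h$,
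\[
\E\,\tau(W)\le\E\min(\bar h,VW)\le\int_0^{\bar h}\min(1,\kappa/s)\,ds=\kappa\log\frac{e\bar h}{\kappa}.
\]
The last term of~\eqref{eq:infinite} is therefore $O(r\log(1/r))$ as $r\to0$.

\section{Discussion and Conclusions}
\label{sec:discussion}
On finite sets, our simplification lies in the computation of the mean. The two facts that remain in the proof are needed in some form, because Thm.~\ref{thm:main} implies both of them. Take $N=1$ and $\sS=\{0,1\}$. If $\va$ is uniform on $[-\frac12,\frac12]$, then $y_1$ and $y_1'$ are independent, and letting $M\to\infty$ gives $\int_0^1h^2-H_0^2=\sum_{k\ne0}|H_k|^2$. This is Parseval's identity for bounded functions. If $\va=\pm\frac12$ with equal probability and $h$ vanishes on $[0,\frac12)$, then $(y_1-y_1')^2$ can be given any law on $[0,1]$. The theorem then yields Hoeffding's inequality up to a constant prefactor.

The larger saving is on infinite sets, where the same two facts and one estimate of an expected oscillation suffice. We recover the exact constants asserted in~\cite{BRM} for binary universal embeddings of infinite sets only when $\epsilon\le1/12$. For larger $\epsilon$ our ambiguity has an extra term $6\epsilon^2$. Proposition~\ref{prop:counter} shows that some loss is necessary for general binary maps, but it does not decide whether any is necessary for the square wave.

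\appendix

\section{Proof of Theorem~\ref{thm:cells}}
\label{app:cells}
\begin{proof}
For each pair $i\le j$, let $U_m$ and $L_m$ be the supremum and the infimum of $|f_m(\vx)-f_m(\vx')|^q$ over $\sC_i\times\sC_j$. Each of these two sequences is i.i.d.\ with values in $[0,1]$. By Hoeffding's inequality, each of
\[
\frac1M\sum_mU_m\le\E U_1+\epsilon,\qquad \frac1M\sum_mL_m\ge\E L_1-\epsilon
\]
fails with probability at most $e^{-2M\epsilon^2}$. The second cannot fail when $i=j$, since then $L_m=0$. This leaves $2\binom Q2+Q=Q^2$ inequalities, and they all hold with probability at least $1-Q^2e^{-2M\epsilon^2}$.

Suppose they do, and take $\vx\in\sC_i$ and $\vx'\in\sC_j$, where by symmetry $i\le j$. Then
\[
D_q(\vx,\vx')\in[\E L_1-\epsilon,\ \E U_1+\epsilon],\qquad
\E D_q(\vx,\vx')\in[\E L_1,\ \E U_1],
\]
so the two differ by at most $\epsilon+\E(U_1-L_1)$. Since $|t|^q$ is $q$-Lipschitz on $[-1,1]$,
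\[
U_1-L_1\le q\osc(f_1;\sC_i)+q\osc(f_1;\sC_j),
\]
and the right side has mean at most $2q\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}
\begin{proof}
Fix $\vx,\vx'$ and put $l=\langle\va_1,\vx-\vx'\rangle$. Given $\va_1$, the variable $t=\langle\va_1,\vx'\rangle+w_1$ is uniform modulo $1$, and $y_1-y_1'=h(t+l)-h(t)$. As a function of $t$, this increment has Fourier coefficients $H_k(e^{2\pi\ii kl}-1)$. By Parseval's identity,
\[
\E(y_1-y_1')^2=\E\sum_k|H_k|^2\,|e^{2\pi\ii kl}-1|^2=2\sum_k|H_k|^2\bigl(1-\E\cos2\pi kl\bigr)=g(d).
\]
The sum and the expectation commute because the terms are nonnegative. The last equality holds because the imaginary parts in~\eqref{eq:g} cancel between $k$ and $-k$.

The variables $(y_m-y_m')^2$ are i.i.d.\ in $[0,\bar h^2]$. By Hoeffding's inequality, \eqref{eq:main} fails for this pair with probability at most $2e^{-2M\epsilon^2/\bar h^4}$, and it cannot fail if $\vx=\vx'$. Summing over the $\binom Q2$ pairs of distinct points bounds the failure probability by $Q(Q-1)e^{-2M\epsilon^2/\bar h^4}<e^{2\log Q-2M\epsilon^2/\bar h^4}$.
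\end{proof}

\section{Proof of Proposition~\ref{prop:counter}}
\label{app:counter}
\begin{proof}
The set $\Lambda$ of Liouville numbers is invariant under integer shifts, has Lebesgue measure zero, and is a countable intersection of dense open sets~\cite[Ch.~2]{Oxt}. Let $h$ be its indicator, and let $f_m(x)=h(a_mx+w_m)$ with $a_m$ standard Gaussian. Put $g(d)=\kappa d$, where $0<\kappa<\min(\epsilon,1-\epsilon-\alpha)$, and take $r=\alpha/(2\kappa)$.

Each $f_m$ takes two values, so (b) holds with $K_f=0$, $P_2=1$ and $P_T=0$ for $T>2$. For fixed $x$ we have $f(x)=\mathbf 0$ almost surely. As $0\le g\le\epsilon$ on $[0,1]$, inequality~\eqref{eq:embedding} holds almost surely on each fixed pair. This gives (c) for every $\rho$.

Almost surely, $f(0)=\mathbf 0$ and all $a_m$ are nonzero. Each set $\{x:a_mx+w_m\in\Lambda\}$ is then a countable intersection of dense open sets. By Baire's theorem, some $x\in[0,1]$ belongs to all $M$ of them. For this point, $D_1(x,0)=1>g(x)+\epsilon+\alpha$.
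\end{proof}

\section{Proofs of Corollary~\ref{cor:recover} and Proposition~\ref{prop:general}}
\label{app:repair}
\begin{proof}[Proof of Corollary~\ref{cor:recover}]
If $c_1\ge2\epsilon^2$, there is nothing to prove. Otherwise define $t\in(0,\epsilon]$ by $2t^2=2\epsilon^2-c_1$. Then $p\le c_1/\log2\le3(\epsilon^2-t^2)$. On each ball the mean oscillation of $f_1$ is at most $K_fr+p$. Theorem~\ref{thm:cells}, with $t$ in place of $\epsilon$, gives the stated probability and the error bound
\[
t+6q(\epsilon^2-t^2)+2qK_fr .
\]
The first two terms sum to at most $\epsilon+6q\epsilon^2$. If $12q\epsilon\le1$, they sum to at most $t+12q\epsilon(\epsilon-t)\le\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
By (c) and Hoeffding's inequality, two properties hold outside an event of the stated probability. First, \eqref{eq:embedding} holds for all pairs of centers. Second, on each ball at most $(p+c_0)M$ coordinates fail to be $K_f$-Lipschitz. By Minkowski's inequality, the image of a point is then within $K_fr+(p+c_0)^{1/q}$ of the image of its center. Replacing two points by their centers thus changes $d_\sW$ by at most twice this amount. It changes $(1\pm\delta)g(d)$ by at most $(1+\delta)K_gr$. The total is at most $\alpha+2(p+c_0)^{1/q}$.
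\end{proof}

\begin{thebibliography}{99}

\bibitem{Blum}
J.~R. Blum, \emph{On the convergence of empiric distribution functions}, Ann. Math. Statist., 26 (1955), pp.~527--529.

\bibitem{B12}
P.~T. Boufounos, \emph{Universal rate-efficient scalar quantization}, IEEE Trans. Inform. Theory, 58 (2012), pp.~1861--1872.

\bibitem{BR}
P.~T. Boufounos and S.~Rane, \emph{Secure binary embeddings for privacy preserving nearest neighbors}, in Proc. IEEE Workshop on Information Forensics and Security, 2011.

\bibitem{BRM}
P.~T. Boufounos, S.~Rane, and H.~Mansour, \emph{Representation and coding of signal geometry}, Inf. Inference, 6 (2017); arXiv:1512.07636, December 2015.

\bibitem{Cohn}
D.~L. Cohn, \emph{Measure Theory}, 2nd ed., Birkh\"auser, 2013.

\bibitem{DeH}
J.~DeHardt, \emph{Generalizations of the Glivenko--Cantelli theorem}, Ann. Math. Statist., 42 (1971), pp.~2050--2055.

\bibitem{Hoef}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc., 58 (1963), pp.~13--30.

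\bibitem{Jac}
L.~Jacques, \emph{Small width, low distortions: quantized random embeddings of low-complexity sets}, arXiv:1504.06170, 2015.

\bibitem{JLBB}
L.~Jacques, J.~N. Laska, P.~T. Boufounos, and R.~G. Baraniuk, \emph{Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors}, IEEE Trans. Inform. Theory, 59 (2013), pp.~2082--2102.

\bibitem{Oxt}
J.~C. Oxtoby, \emph{Measure and Category}, 2nd ed., Springer, 1980.

\bibitem{PV}
Y.~Plan and R.~Vershynin, \emph{Dimension reduction by random hyperplane tessellations}, Discrete Comput. Geom., 51 (2014), pp.~438--461.

\bibitem{RR}
A.~Rahimi and B.~Recht, \emph{Random features for large-scale kernel machines}, in Advances in Neural Information Processing Systems 20, 2007.

\bibitem{SJ}
V.~Schellekens and L.~Jacques, \emph{Breaking the waves: asymmetric random periodic features for low-bitrate kernel machines}, arXiv:2004.06560, version of March 2021.

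\bibitem{SP}
B.~Sendov and V.~A. Popov, \emph{The Averaged Moduli of Smoothness}, Wiley, 1988.

\bibitem{Zyg}
A.~Zygmund, \emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
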